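\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\lk}{\bar\kappa}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\title[Moduli of canonically polarized foliations]{When moduli spaces of canonically polarized foliations are of log general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

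\begin{abstract}
We study Viehweg hyperbolicity for foliations by curves. For a maximally varying family of manifolds of general type, we compute the logarithmic Kodaira dimension of the space of foliations on the fibers with nondegenerate singularities and sufficiently ample canonical bundle. This space is of log general type exactly when the tangent bundle of a very general fiber is simple. A similar formula holds for the discriminant complement of any sufficiently twisted bundle of rank $n$ on a non-uniruled $n$-fold. We also show that the direct analogue of Viehweg hyperbolicity for foliations is false, even for locally analytically trivial families on a fixed surface.
\end{abstract}

\maketitle

\section*{Introduction}

The base of a smooth family of varieties of general type with maximal variation is of log general type. For canonically polarized fibers this is due to Viehweg--Zuo and Campana--P\u{a}un \cite{VZ02, CP19}, and in general to Popa--Schnell \cite{PS17}. Wei--Wu extended it to pairs \cite{WW23}, and Casalaina-Martin--Zhjeqi to Deligne--Mumford stacks with generically trivial stabilizers \cite{CMZ}. These results support the principle that moduli spaces of objects with positive canonical class should have positive log canonical class.

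Foliations now have a moduli theory of the same kind, developed for surfaces by Spicer--Svaldi--Velazquez \cite{SSV}. In this paper we test the principle for foliations by curves. We find that it fails. We also find that, for foliations of large degree on manifolds of general type, the failure is measured exactly by the endomorphisms of the tangent bundle.

A foliation by curves $\FF$ on a projective manifold $X$ of dimension $n\ge2$ is given by a section $v\in H^0(X,T_X\otimes K_\FF)$, taken up to scalars, that vanishes in codimension at least two. The line bundle $K_\FF$ is its canonical bundle. We call $\FF$ \emph{nondegenerate} if $v$ is transverse to the zero section. This is the open condition that takes the place of smoothness.

Let $f:V\to S$ be a smooth projective morphism to a smooth quasi-projective variety, with connected fibers $X_s$ of dimension $n\ge 2$, and let $L$ be an $f$-ample line bundle. For $k\gg0$ there is a smooth variety $\UU_k\to S$ whose points over $s$ are the nondegenerate foliations on $X_s$ with $K_\FF$ algebraically equivalent to $L_s^{k}$ (see \S\ref{S:moduli}). We write $\lk$ for the logarithmic Kodaira dimension.

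\begin{teoalpha}[Kodaira dimension of moduli of foliations]\label{T:A}
Assume that $f$ has maximal variation. Assume also that its geometric generic fiber either is of general type, or has a good minimal model and irregularity zero. Let $X$ be a very general fiber. Then for all $k\gg0$,
$$
\lk(\UU_k)=
\begin{cases}
\dim \UU_k-\dim\End(T_X)+1 & \text{if $\End(T_X)$ has no nonzero nilpotent element,}\\
-\infty&\text{otherwise.}
\end{cases}
$$
In particular, $\UU_k$ is of log general type if and only if $\End(T_X)=\C$.
\end{teoalpha}

When $K_X$ is ample, $\End(T_X)=\C^{r(X)}$, where $r(X)$ is the number of stable summands of $T_X$ (Lemma~\ref{L:KE}). The formula then reads
$$
\lk(\UU_k)=\dim\UU_k-r(X)+1 .
$$
If the fibers are themselves hyperbolic in the algebraic sense, we obtain a statement for every subvariety of the moduli space.

\begin{teoalpha}[Viehweg hyperbolicity for foliations]\label{T:B}
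Assume that the fibers of $f$ are canonically polarized, that the moduli map of $f$ is quasi-finite, and that every subvariety of every fiber is of general type. Put $r=\max_s r(X_s)$. Then for all $k\gg0$, every locally closed subvariety $Y\subseteq\UU_k$ satisfies
$$
\lk(Y)\ge \dim Y-r+1 .
$$
All such $Y$ are of log general type if and only if $r=1$.
\end{teoalpha}

The second case of Theorem~\ref{T:A} follows from a result on discriminants in which the tangent bundle plays no special role.

\begin{teoalpha}[Discriminant complements]\label{T:C}
Let $X$ be a non-uniruled projective manifold of dimension $n\ge 2$, let $E$ be a vector bundle of rank $n$, and let $L$ be an ample line bundle. Let $U\subseteq\PP H^0(X,E\otimes L^k)$ be the set of sections transverse to the zero section. For $k\gg0$, one has
$$
\lk(U)=\dim U-\dim\End(E)+1
$$
if $\End(E)$ has no nonzero nilpotent element, and $\lk(U)=-\infty$ otherwise.
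\end{teoalpha}

An automorphism of $T_X$ usually changes the isomorphism class of a foliation. So the drop in Kodaira dimension comes from families that really vary, and it cannot be removed by fixing the analytic type of the singularities.

\begin{teoalpha}[Failure of Viehweg hyperbolicity]\label{T:D}
\leavevmode
\begin{enumerate}
\item There is a canonically polarized surface $X$ carrying a family of foliations $\FF_t$, $t\in\C^*$, with $K_{\FF_t}=K_X$, such that the family is locally analytically trivial and each singular point has a Morse first integral. Each birational equivalence class occurs for only finitely many $t$.
\item Every affine variety is the base of a family of nondegenerate foliations with ample canonical bundle on a fixed surface, in which each isomorphism class occurs only finitely many times.
\end{enumerate}
\end{teoalpha}

The proofs do not construct a Viehweg--Zuo sheaf. We instead order the $\delta$ singular points of a foliation. This gives a finite \'etale cover of the parameter space, with the same logarithmic Kodaira dimension, and a map from this cover to $X^\delta$. The fibers of the map are finite unions of orbits of $\Aut(T_X)/\C^*$. That a foliation of large degree is determined by its singular scheme up to this group is known: see G\'omez-Mont--Kempf \cite{GK89} for projective space and Campillo--Olivares \cite{CO03} in general. We repeat the Koszul complex argument in order to let $K_\FF$ move in the Picard variety.

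Each singular point sweeps out $X$, so the image in $X^\delta$ inherits positivity from $X$. It is of general type when $X$ is. When $X$ is only non-uniruled, the additional positivity comes from the boundary, because the discriminant complement is affine. The variation of $X$ itself is handled by \cite{PS17}.

\medskip

These results concern the range of validity of Viehweg hyperbolicity. They do not settle its two main open strengthenings for families of varieties, namely the Viehweg--Zuo question on weak positivity of the logarithmic cotangent bundle and the topological hyperbolicity conjecture of L\"u--Sun--Zuo \cite{LSZ}. The method also says nothing about foliations on uniruled manifolds such as $\PP^n$.

\section{Preliminaries}

\subsection{Terminology}
The ground field is $\C$, and varieties are irreducible and quasi-projective. For a vector space $H$, we write $\PP H$ for the space of lines in $H$. The logarithmic Kodaira dimension of a singular variety is that of a resolution. A variety $Y$ is of log general type if $\lk(Y)=\dim Y$; this includes the case of a point.

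\subsection{Logarithmic Kodaira dimension}\label{S:logkod}
We use the following standard facts from \cite[Ch.~11]{Iit82}.
\begin{enumerate}[label=(\roman*)]
\item $\lk$ is invariant under proper birational morphisms and under connected finite \'etale covers.
\item If $Y'\to Y$ is dominant and generically finite, then $\lk(Y')\ge\lk(Y)$.
\item A torus has $\lk=0$, and any subvariety of a torus has $\lk\ge0$.
\end{enumerate}
A variety with a nontrivial action of $\mathbb G_a$ receives a dominant generically finite morphism from some $\mathbb A^1\times B$. By (ii), it has $\lk=-\infty$.

We also need two deeper results.

\begin{teo}[Addition formula; see \cite{Fuj17}]\label{T:add}
Let $Y\to B$ be a dominant morphism of varieties, with $B$ of log general type. Let $F$ be an irreducible component of a very general fiber. Then $\lk(Y)=\lk(F)+\dim B$.
\end{teo}

This is usually stated for morphisms of projective simple normal crossing pairs with connected fibers. The form above follows by compactifying, taking the Stein factorization, and resolving. By (i) and (ii), the new base is still of log general type, and $\lk(Y)$ and $\lk(F)$ are unchanged.

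\begin{teo}[{\cite[Thm.~A]{PS17}}]\label{T:PS}
Let $V\to S$ be a smooth projective morphism of smooth varieties, with connected fibers and maximal variation. If the geometric generic fiber is of general type, or has a good minimal model, then $S$ is of log general type.
\end{teo}

\subsection{Subvarieties of products}

\begin{lem}\label{L:product}
Let $X$ be a projective manifold and let $W\subseteq X^\delta$ be a closed subvariety.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is not uniruled and $W$ surjects onto each factor, then $W$ is not uniruled.
\item If $X$ is of general type and $W$ surjects onto each factor, then $W$ is of general type.
\item If every subvariety of $X$ is of general type, then $W$ is of general type.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $\PP^1\times B\dashrightarrow W$ is dominant and generically finite. Some coordinate of $X^\delta$ is nonconstant on the general curve $\PP^1\times\{b\}$. The corresponding map $\PP^1\times B\dashrightarrow X$ is dominant, so $X$ is uniruled.

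(b), (c) Let $W_j\subseteq X^j$ be the projection of $W$ to the first $j$ factors, with $W_0$ a point. The $j$-th coordinate embeds each fiber of $W_j\to W_{j-1}$ in $X$. In case (c), the components of these fibers are of general type by assumption. In case (b), the components of the general fibers form a covering family of subvarieties of $X$, since $W_j$ is irreducible and surjects onto the $j$-th factor. A general member of a covering family in a variety of general type is of general type. In both cases, Theorem~\ref{T:add} and induction on $j$ show that $W_j$ is of general type.
\end{proof}

\subsection{Endomorphisms of vector bundles}\label{S:End}
For a vector bundle $E$ on a projective manifold, set
$$
G(E):=\Aut(E)/\C^* .
$$
Since $\Aut(E)$ is open in the vector space $\End(E)$, the group $G(E)$ is connected, of dimension $\dim\End(E)-1$. There are two possibilities.

If $\End(E)$ has no nonzero nilpotent element, then Wedderburn's theorem gives $\End(E)\cong\C^r$. In this case $G(E)$ is a torus, and $\lk(G(E))=0$.

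Otherwise there is an endomorphism $N\neq0$ with $N^2=0$. In this case $t\mapsto 1+tN$ embeds $\mathbb G_a$ in $G(E)$, and $\lk(G(E))=-\infty$.

The following lemma is well known.

\begin{lem}\label{L:KE}
If $K_X$ is ample, then $T_X=T_1\oplus\dots\oplus T_r$, where the $T_j$ are pairwise non-isomorphic $K_X$-stable bundles of the same slope. Hence $\End(T_X)=\C^r$. The number $r=r(X)$ is at most the Picard number of $X$.
\end{lem}

\begin{proof}
The manifold $X$ has a K\"ahler--Einstein metric \cite{Yau78}, so $T_X$ is a direct sum of stable bundles $T_j$ of the same negative slope \cite[Ch.~V]{Kob87}. By \cite[Lem.~3.1]{Bea00}, the class $c_1(T_j)$ lies in the summand $H^1(X,T_j^\vee)$ of $H^1(X,\Omega^1_X)$. These classes are nonzero, so they are linearly independent. This gives all the assertions.
\end{proof}

\section{Sections with nondegenerate zeros}

In this section and the next, $X$ is a projective manifold of dimension $n\ge2$, and $E$ is a vector bundle of rank $n$ on $X$. A section $v$ of a twist of $E$ is \emph{nondegenerate} if its derivative $dv_x$ is an isomorphism at every zero $x$. Its zero scheme $Z(v)$ is then finite and reduced.

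\subsection{Large twists}

\begin{dfn}\label{D:large}
A line bundle $M$ is \emph{large for $E$} if the following hold for every $P\in\Pic^0(X)$:
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $E\otimes M\otimes P$ has no higher cohomology, and its sections generate $1$-jets at every point;
\item\label{L2} $H^q(X,\bigwedge^{p+1}E^\vee\otimes E\otimes M^{-p}\otimes P)=0$ for $1\le p\le n-1$ and $q<n$;
\item\label{L3} $\delta:=\deg c_n(E\otimes M)\ge2$.
\end{enumerate}
\end{dfn}

These conditions are unchanged when $M$ is twisted by an element of $\Pic^0(X)$.

\begin{lem}\label{L:large}
Let $V\to S$ be a smooth projective morphism to a smooth variety, with connected $n$-dimensional fibers. Let $E$ be a bundle of rank $n$ on $V$, and let $L$ be relatively ample. There is a $k_0$ such that $L_s^k$ is large for $E_s$ for all $k\ge k_0$ and all $s\in S$.
\end{lem}

\begin{proof}
The triples $(X_s,E_s,P)$ with $P\in\Pic^0(X_s)$ are the fibers of a family over a scheme of finite type. Relative Serre vanishing and global generation therefore apply to them uniformly. This gives \ref{L1}, since a globally generated bundle tensored with a very ample line bundle generates $1$-jets. The group in \ref{L2} is dual to
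$$
H^{n-q}\bigl(X_s,K_{X_s}\otimes{\textstyle\bigwedge^{p+1}}E_s\otimes E_s^\vee\otimes L_s^{kp}\otimes P^{-1}\bigr),
$$
which vanishes for $k\gg0$ because $n-q>0$ and $p\ge1$. Finally, $\delta$ is a polynomial in $k$, independent of $s$, with leading term $k^n(L_s^n)$.
\end{proof}

\subsection{The parameter spaces}\label{S:moduli}
Fix $M$ large for $E$. Let
$$
U\subseteq\PP H^0(X,E\otimes M)
$$
be the open set of nondegenerate sections. By \ref{L1}, the spaces $\PP H^0(X,E\otimes M\otimes P)$ form a projective bundle over $\Pic^0(X)$. Let $U^+$ be the open set of nondegenerate sections in this projective bundle. Thus $U$ is the fiber of $U^+$ over $0$.

In the setting of the introduction, we carry out this construction with $E=T_{V/S}$ and $M=L^k$ over the abelian scheme $\Pic^0_{V/S}$. A Poincar\'e bundle exists \'etale locally on $S$, and the resulting projective bundles glue to a Severi--Brauer scheme over $\Pic^0_{V/S}$. We define $\UU_k$ to be its open set of nondegenerate sections. It is a smooth variety, and its fiber over $s$ is the space $U^+$ attached to $(X_s,T_{X_s},L_s^k)$.

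\begin{lem}\label{L:affine}
The variety $U$ is nonempty and affine. If $B$ denotes either $U$ or $U^+$, then
$$
I_B:=\{(x,[v])\in X\times B: v(x)=0\}
$$
is irreducible, is finite \'etale of degree $\delta$ over $B$, and dominates $X$.
\end{lem}

\begin{proof}
Write $\PP^N=\PP H^0(X,E\otimes M)$. The incidence variety $I\subseteq X\times\PP^N$ is a projective bundle over $X$, of dimension $N$. Let $R\subseteq I$ be the locus where $dv_x$ is not invertible. The determinant hypersurface in the space of $n\times n$ matrices is irreducible, so by \ref{L1} the variety $R$ is irreducible of dimension $N-1$. Its image $\Delta=\PP^N-U$ is therefore a proper irreducible closed subset.

The map $I_U\to U$ is proper and \'etale, hence finite \'etale, and its degree is $\delta$. As a nonempty open subset of $I$, the variety $I_U$ is irreducible and dominates $X$. Since $\delta\ge2$, the variety $U$ is not simply connected. So $\Delta$ has codimension one in $\PP^N$, and $U$ is affine.

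For $B=U^+$, the incidence variety is a projective bundle over $X\times\Pic^0(X)$. The assertions about $I_B$ follow in the same way.
\end{proof}

\subsection{Sections with the same zeros}
The next lemma is the form of the results of \cite{GK89, CO03} that we need.

\begin{lem}\label{L:Koszul}
Let $v\in H^0(X,E\otimes M)$ be nondegenerate. Let $P\in\Pic^0(X)$, and let $v'\in H^0(X,E\otimes M\otimes P)$ vanish on $Z(v)$. Then there is a unique $\Phi\in\Hom(E,E\otimes P)$ with $v'=\Phi(v)$. If $v'$ is nondegenerate, then $\Phi$ is an isomorphism and $P^n\cong\OO_X$.
\end{lem}

\begin{proof}
Put $Z=Z(v)$. Tensoring the Koszul complex of $v$ with $E\otimes M\otimes P$ gives an exact sequence
$$
0\to C_{n-1}\to\dots\to C_1\to C_0\to \mathcal I_Z\otimes E\otimes M\otimes P\to0,
$$
where $C_p=\bigwedge^{p+1}E^\vee\otimes E\otimes M^{-p}\otimes P$. The last map is $\Phi\mapsto\Phi(v)$. Let $K$ be its kernel.

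By \ref{L2}, we have $H^{p-1}(X,C_p)=H^p(X,C_p)=0$ for $1\le p\le n-1$. Breaking the complex into short exact sequences gives $H^0(X,K)=H^1(X,K)=0$. Hence
$$
\Hom(E,E\otimes P)\longrightarrow H^0(X,\mathcal I_Z\otimes E\otimes M\otimes P)
$$
is an isomorphism. This proves the first assertion.

Now assume that $v'$ is nondegenerate, and pick $x\in Z$. Since $dv'_x=\Phi_x\circ dv_x$, the map $\Phi_x$ is invertible. So $\det\Phi$ is a nonzero section of the numerically trivial line bundle $P^n$. Such a section vanishes nowhere.
\end{proof}

\section{Ordering the singular points}

Keep $M$ large for $E$, and write $G=G(E)$. For $B=U$ or $B=U^+$, consider the space of tuples
$$
([v],z_1,\dots,z_\delta)\in B\times X^\delta \qquad\text{with}\qquad Z(v)=\{z_1,\dots,z_\delta\}.
$$
It is finite \'etale over $B$. Let $\widetilde B$ be one of its connected components, and let
$$
\zeta:\widetilde B\longrightarrow X^\delta
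$$
be the projection. The group $G$ acts on sections without moving their zeros. Since $G$ is connected, it acts on $\widetilde B$, and $\zeta$ is invariant. By \S\ref{S:logkod},
\begin{equation}\label{E:etale}
\lk(\widetilde B)=\lk(B).
\end{equation}

\begin{lem}\label{L:zeta}
The action of $G$ on $\widetilde B$ is free, and each coordinate $z_i:\widetilde B\to X$ is dominant. Every nonempty fiber of $\zeta$ is a finite union of $G$-orbits. For $B=U$, it is a single orbit.
\end{lem}

\begin{proof}
If $\Phi(v)=cv$ with $c\in\C^*$, then $\Phi=c$ by the uniqueness in Lemma~\ref{L:Koszul}. So the action is free.

The map $\widetilde B\to I_B$ that remembers only $z_i$ and $[v]$ is a morphism between connected finite \'etale covers of $B$. It is therefore surjective, and $z_i$ is dominant by Lemma~\ref{L:affine}.

Finally, fix a point of a fiber of $\zeta$. After twisting $M$, we may assume that it is given by a section $v$ of $E\otimes M$. By Lemma~\ref{L:Koszul}, any other point of the fiber is given by $\Phi(v)$, where $\Phi:E\to E\otimes P$ is an isomorphism and $P\in\Pic^0(X)$ is $n$-torsion. There are finitely many such $P$, and each contributes at most one orbit. For $B=U$, only $P=\OO_X$ occurs.
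\end{proof}

\subsection{Manifolds of general type}

\begin{pro}\label{P:gt}
If $X$ is of general type, then $\lk(U^+)=\dim U^+-\dim G+\lk(G)$.
\end{pro}

\begin{proof}
Let $W\subseteq X^\delta$ be the closure of $\zeta(\widetilde{U^+})$. By Lemma~\ref{L:zeta}, it surjects onto each factor, so it is of general type by Lemma~\ref{L:product}(b). The components of the nonempty fibers of $\zeta$ are isomorphic to $G$, so $\dim W=\dim U^+-\dim G$. Now apply Theorem~\ref{T:add} and \eqref{E:etale}.
\end{proof}

\subsection{Non-uniruled manifolds}

\begin{pro}\label{P:nonuni}
If $X$ is not uniruled, then $\lk(U)=\dim U-\dim G+\lk(G)$.
\end{pro}

\begin{proof}
If $G$ is not a torus, it contains $\mathbb G_a$, which acts freely on $\widetilde U$. Both sides of the formula are then $-\infty$. So assume that $G$ is a torus, of dimension $g$.

\subsubsection*{Step 1: The quotient}
The variety $\widetilde U$ is smooth and affine by Lemma~\ref{L:affine}, and $G$ acts freely on it. Hence
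$$
W:=\operatorname{Spec}\,\OO(\widetilde U)^G
$$
is a smooth affine variety, and $\widetilde U\to W$ is a principal $G$-bundle \cite{Lun73}. By Lemma~\ref{L:zeta}, the map $\zeta$ induces an injective morphism $W\to X^\delta$ whose coordinates are dominant. In particular, $W$ is birational to its image, and Lemma~\ref{L:product}(a) shows that $W$ is not uniruled.

\subsubsection*{Step 2: The quotient is of log general type}
Embed $W$ as a closed subvariety of $\mathbb A^m$, and take its closure in $\PP^m$. Choose a resolution $\overline W$ of this closure that is an isomorphism over $W$ and for which $D=\overline W-W$ is a simple normal crossing divisor.

The pullback of the hyperplane at infinity is a big effective divisor supported on $D$. So $D$ is big. Since $\overline W$ is not uniruled, $K_{\overline W}$ is pseudo-effective by \cite[Cor.~0.3]{BDPP13}. Therefore $K_{\overline W}+D$ is big.

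\subsubsection*{Step 3: The torus bundle}
The $G$-bundle $\widetilde U$ is the fiber product of the complements of the zero sections in $g$ line bundles on $W$. Extend these to line bundles $N_1,\dots,N_g$ on $\overline W$. Let $\pi:\overline Y\to\overline W$ be the fiber product of the $\PP^1$-bundles $\PP(\OO\oplus N_j)$.

The complement $D_Y$ of $\widetilde U$ in $\overline Y$ is a simple normal crossing divisor. It consists of $\pi^*D$ together with the zero and infinity divisors of the $g$ factors. The sum of these $2g$ divisors is linearly equivalent to $-K_{\overline Y/\overline W}$, so
$$
K_{\overline Y}+D_Y\sim\pi^*(K_{\overline W}+D).
$$
Thus $\lk(\widetilde U)=\dim W=\dim U-g$, and we conclude by \eqref{E:etale}.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Take $k\ge k_0$ as in Lemma~\ref{L:large}, with $E=T_{V/S}$. The variety $S$ is of log general type by Theorem~\ref{T:PS}. So Theorem~\ref{T:add} gives
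$$
\lk(\UU_k)=\lk(U^+)+\dim S,
$$
where $U^+$ is the parameter space attached to a very general fiber $X$.

If $X$ is of general type, we apply Proposition~\ref{P:gt}. In the other case, $X$ is not uniruled and $\Pic^0(X)=0$, so $U^+=U$ and we apply Proposition~\ref{P:nonuni}. Either way,
$$
\lk(\UU_k)=\dim\UU_k-\dim G(T_X)+\lk(G(T_X)).
$$
By \S\ref{S:End}, this is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Take $k\ge k_0$ as before, and let $Y\subseteq\UU_k$ be a locally closed subvariety. Let $B\subseteq S$ be the closure of its image. The fibers of $f$ are canonically polarized and the moduli map is quasi-finite, so the pullback of $f$ to a resolution of $B$ has maximal variation. By Theorem~\ref{T:PS}, $B$ is of log general type. Hence
\begin{equation}\label{E:B}
\lk(Y)=\lk(F)+\dim B,
\end{equation}
where $F$ is a component of the fiber of $Y$ over a very general point $s\in B$.

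The variety $F$ lies in the space $U^+$ attached to $X_s$. Let $F'$ be a resolution of $F$, and let $\widetilde F$ be a connected component of $F'\times_{U^+}\widetilde{U^+}$. Then $\lk(\widetilde F)=\lk(F)$. The closure $W$ of the image of $\widetilde F$ in $X_s^\delta$ is of general type by Lemma~\ref{L:product}(c).

By Lemmas~\ref{L:KE} and \ref{L:zeta}, each component of a general fiber of $\widetilde F\to W$ maps generically finitely to a subvariety of a torus of dimension $r(X_s)-1$. Such a component has $\lk\ge0$ and dimension at most $r-1$. Theorem~\ref{T:add} gives
$$
\lk(F)\ge\dim W\ge\dim F-r+1 .
$$
Together with \eqref{E:B}, this proves the inequality. In particular, if $r=1$, then every $Y$ is of log general type.

If $r(X_s)>1$ for some $s$, then any orbit of $G(T_{X_s})$ in the fiber of $\UU_k$ over $s$ is a torus of positive dimension. It is not of log general type.
\end{proof}

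\begin{proof}[Proof of Theorem~\ref{T:C}]
Apply Lemma~\ref{L:large} with $S$ a point, and then Proposition~\ref{P:nonuni} and \S\ref{S:End}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:D}]
(1) We use a Thom--Sebastiani sum. Let $X=C_1\times C_2$, where the $C_i$ are smooth projective curves of genus at least two. Choose holomorphic one-forms $\alpha_i$ on $C_i$ with simple zeros. For $t\in\C^*$, let $\FF_t$ be the kernel of
$$
\omega_t=\alpha_1+t\alpha_2\in H^0(X,\Omega^1_X)=H^0(X,T_X\otimes K_X).
$$
The zero set of $\omega_t$ is the finite set $Z(\alpha_1)\times Z(\alpha_2)$. So $K_{\FF_t}=K_X$, which is ample.

Near a zero, choose coordinates with $\alpha_1=d(x^2)$ and $\alpha_2=d(y^2)$. Then $\FF_t$ has the Morse first integral $x^2+ty^2$. Locally in $t$, the substitution $y'=\sqrt t\,y$ trivializes the family near this point. At all other points, the family is locally trivial by the straightening theorem with parameters.

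The foliations $\FF_t$ are pairwise distinct, because $\omega_s\wedge\omega_t=(t-s)\,\alpha_1\wedge\alpha_2$. Since $K_X$ is ample, the group of birational self-maps of $X$ equals $\Aut(X)$ and is finite. So each birational equivalence class contains only finitely many $\FF_t$.

(2) Every affine variety embeds in some $\mathbb A^g$ with $g\ge2$, so it suffices to treat $\mathbb A^g$. Let $X=C\times A$, where $C$ is a curve of genus $g$ and $A$ is an elliptic curve. Then $T_X=T_C\oplus\OO_X$. Each $\alpha\in H^0(C,K_C)\cong\C^g$ defines a square-zero endomorphism $N_\alpha$ of $T_X$, which maps the first summand to the second.

Choose an ample line bundle $M$ that is large for $T_X$, and a nondegenerate section $v$ of $T_X\otimes M$. The sections
$$
v_\alpha=(1+N_\alpha)v
$$
are nondegenerate. By Lemma~\ref{L:Koszul}, they define pairwise distinct foliations, all with canonical bundle $M$.

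An isomorphism between two of these foliations is an automorphism of $X$ preserving the isomorphism class of $M$. Such automorphisms form a linear algebraic group. This group is finite, since otherwise it would contain $\mathbb G_a$ or $\mathbb G_m$, and $X$ would be uniruled. So each isomorphism class occurs for only finitely many $\alpha$.
\end{proof}

\section{Examples}

\subsection{Hypersurfaces}
Let $X\subseteq\PP^{n+1}$ be a smooth hypersurface of degree at least $n+3$, with $n\ge3$. Then $K_X$ is ample and $X$ has Picard number one, so $\End(T_X)=\C$ by Lemma~\ref{L:KE}. By Theorem~\ref{T:A}, for any maximally varying family of such hypersurfaces, $\UU_k$ is of log general type for $k\gg0$.

\subsection{K3 surfaces}
The tangent bundle of a K3 surface is stable, hence simple. So the same conclusion holds for any maximally varying family of polarized K3 surfaces. Here the argument uses the boundary, through Step~2 of Proposition~\ref{P:nonuni}.

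\subsection{Products of curves}
Let $X=C_1\times\dots\times C_n$, with all genera at least two. Then $r(X)=n$, and every subvariety of $X$ is of general type. Taking $S$ to be a point, Theorem~\ref{T:A} gives
$$
\lk(\UU_k)=\dim\UU_k-n+1 .
$$
So the inequality in Theorem~\ref{T:B} is sharp. The torus $G(T_X)$ acts by rescaling the $n$ components of a twisted vector field independently. For $n=2$, the family in Theorem~\ref{T:D}(1) is an orbit of this action with $K_\FF=K_X$.

\subsection{Abelian varieties}
If $X$ is an abelian variety of dimension $n\ge2$, then $G(T_X)=\operatorname{PGL}_n$. By Theorem~\ref{T:C}, the space of nondegenerate foliations with canonical bundle $L^k$ has $\lk=-\infty$ for all $k\gg0$. This is so even though each isomorphism class of foliations occurs in that space only finitely many times.

\end{document}
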